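\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\QS}[1]{\mathfrak{S}_{#1}}
\newcommand{\QA}[1]{\mathfrak{Aut}_{\mathcal{#1}}}
\newcommand{\qr}{\mathsf{qr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Finite Gr\"obner bases for quantum automorphism groups]{Finite Gr\"obner bases for quantum automorphism groups of matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schmitz and Wack found a finite Gr\"obner basis for Wang's quantum symmetric group, the quantum automorphism group of a uniform matroid of rank one. We construct finite Gr\"obner bases, in suitable generators, for the quantum automorphism groups of all matroids. Hence their word problem is decidable, which answers a question of Corey, Joswig, Schanz, Wack and Weber. For the quantum symmetric group our basis is quadratic, is asymptotically half as large as the known one, and has minimal size among graded orders and linear coordinates. Neither result can be achieved in the standard generators.
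\end{abstract}

\maketitle

\section{Introduction}

In a commutative polynomial ring, Buchberger's algorithm \cite{Buch} produces a finite Gr\"obner basis for every ideal. The theory extends to free associative algebras \cite{Berg,Mora}, but finiteness is lost, and the word problem of a finitely presented algebra may be undecidable. A finite Gr\"obner basis, in any finite generating set, solves the word problem and gives a linear basis of the algebra.

Such bases have been found for several universal quantum groups, e.g.\ \cite{Bic03,Har,Mang,Mro}. For Wang's quantum symmetric group $\QS n$ \cite{Wang} with $n\ge4$, Schmitz and Wack \cite{SW} gave a computer-assisted construction of a Gr\"obner basis of degree three with $4n^3-15n^2+16n-2$ elements.

Their motivation came from the quantum automorphism groups of matroids, introduced by Corey, Joswig, Schanz, Wack and Weber \cite{CJSWW}. These are quotients of $\QS n$, defined through independent sets, bases, flats or circuits. The paper \cite{CJSWW} determines the version for flats, describes the version for bases in rank at most two, and computes many small examples. It asks whether the word problem is always decidable \cite[Question 7.3]{CJSWW}, and the theorem of \cite{SW} is a first step towards this question. Graphs suggest a negative answer: van Dobben de Bruyn and Slofstra \cite{DS} proved that it is undecidable whether the quantum automorphism group of a graph is commutative.

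We show that the answer is positive, by extending the finiteness theorem of \cite{SW} to every matroid and all four axiom systems. The proof determines these algebras completely: they are assembled from finite groups and quantum symmetric groups. To carry a Gr\"obner basis through this assembly we need a better basis for $\QS n$ itself, and we find a quadratic one of minimal size. None of the proofs uses a computer.

The results are stated in Section~\ref{sec:main}. Section~\ref{sec:qaut} collects facts on quantum automorphism groups, and Section~\ref{sec:primer} treats the constructions that preserve finite Gr\"obner bases. Section~\ref{sec:quad} deals with $\QS n$ and Section~\ref{sec:proof} with arbitrary matroids. In Section~\ref{sec:standard} we show that a change of generators is necessary.

\subsection{The main result}\label{sec:main}

A square matrix over an algebra is \emph{magic} if each row and each column consists of pairwise orthogonal idempotents with sum $1$. For a finite set $E$ let $\C\langle E^2\rangle$ be the free algebra on the \emph{standard generators} $u_{ax}$ with $a,x\in E$. Let $I_E$ be the ideal of the relations which say that $u$ is magic, and put $\QS E:=\C\langle E^2\rangle/I_E$. For $E=\{1,\dots,n\}$ we write $I_n$ and $\QS n$.

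Let $M$ be a matroid on $E$, and let $\mathcal A$ be its family $\mathcal I$ of independent sets, $\mathcal B$ of bases, $\mathcal F$ of flats or $\mathcal C$ of circuits. A tuple \emph{belongs to} $\mathcal A$ if its entries are distinct and form a member of $\mathcal A$. A magic matrix $u$ \emph{preserves} $\mathcal A$ if
\[
u_{a_1x_1}\cdots u_{a_kx_k}=0
\]
whenever exactly one of $(a_1,\dots,a_k)$ and $(x_1,\dots,x_k)$ belongs to $\mathcal A$. Adding these monomials to $I_E$ gives an ideal $I_{\mathcal A}(M)$ and the \emph{quantum automorphism group}\footnote{In \cite{CJSWW} the pairs $(a,a)$ with $a$ not a loop also count as circuit tuples. This does not change the ideal.}
\[
\QA A(M):=\C\langle E^2\rangle/I_{\mathcal A}(M).
\]
For the uniform matroid of rank one we get $\QA B(U_{1,n})=\QS n$.

\begin{theorem}\label{thm:main}
For every matroid $M$ and every $\mathcal A\in\{\mathcal I,\mathcal B,\mathcal F,\mathcal C\}$ there are a finite set $X$, a monomial order, and a finite, monic and reduced Gr\"obner basis $G\subset\Q\langle X\rangle$ such that
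\[
\QA A(M)\cong\C\langle X\rangle/\langle G\rangle .
\]
All leading monomials of $G$ have length two. The set $X$, the order, $G$ and the images of the standard generators can be computed from $M$.
\end{theorem}

Computing normal forms gives the following.

\begin{corollary}
There is an algorithm which, given $M$, $\mathcal A$ and $f\in\Q\langle E^2\rangle$, decides whether $f\in I_{\mathcal A}(M)$. In particular, it is decidable whether $\QA A(M)$ is commutative.
\end{corollary}

For $\QS n$ the basis has a closed form. Let $n\geq4$, let $\varepsilon_1,\dots,\varepsilon_n$ be the unit vectors, and let $P$ be the invertible matrix with columns
\[
\varepsilon_n,\quad(1,-1,1,1,\dots,1,3-n)^\top,\quad \varepsilon_1-\varepsilon_2,\quad\dots,\quad\varepsilon_{n-2}-\varepsilon_{n-1},
\]
where the second column has the entry $1$ in positions $3,\dots,n-1$. Put $S:=P^{-1}$ and $s_j:=\sum_bS_{jb}$. Our new generators are the entries of $v:=SuS^\top$. Let $\bar v$ arise from $v$ by replacing $v_{1j}$ and $v_{j1}$ with $s_j$ for all $j$, and put $\bar u:=P\bar vP^\top$. As in \cite{SW}, the \emph{transposition} $f\mapsto f^\times$ is the algebra automorphism with $u_{ab}^\times=u_{ba}$. It satisfies $v_{ij}^\times=v_{ji}$.

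\begin{definition}
Let $R:=\{(2,2),\dots,(2,n),(3,4)\}$, and put $\lambda^{2k}_a:=S_{ka}/P_{a2}$ and $\lambda^{34}_a:=1/P_{a2}$. For $(i,k)\in R$ and $2\le j,l\le n$ define the \emph{quadratic relation}
\[
\qr^{ik}_{jl}:=\sum_{a,b,c}\lambda^{ik}_aS_{jb}S_{lc}\,(\bar u_{ab}\bar u_{ac}-\delta_{bc}\bar u_{ab}).
\]
\end{definition}

A monomial order is \emph{graded} if it compares lengths first.

\begin{theorem}\label{thm:quad}
For $n\geq4$ the set
\begin{align*}
Q_n:={}&\{v_{1j}-s_j,\ v_{j1}-s_j\mid 1\le j\le n\}\cup\{\qr^{ik}_{jl}\mid (i,k)\in R\}\\
&\cup\{(\qr^{ik}_{jl})^\times\mid (i,k)\in R,\ (j,l)\notin R\}
\end{align*}
is a monic and reduced Gr\"obner basis of $I_n$ for the graded lexicographic order with $v_{11}>v_{12}>\dots>v_{1n}>v_{21}>\dots>v_{nn}$. It has degree two and
\[
\#Q_n=2n^3-5n^2+4n-1 .
\]
No linear change of generators and no graded order gives a Gr\"obner basis of $I_n$ with fewer elements.
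\end{theorem}

\begin{theorem}\label{thm:standard}
In the standard generators the following holds.
\begin{enumerate}[i)]
\item For $n\ge4$ and every graded order, each Gr\"obner basis of $I_n$ contains cubic polynomials and has at least $4n^3-17n^2+24n-10$ elements.
\item There is a matroid $M$ of rank three such that $I_{\mathcal B}(M)$ has no finite Gr\"obner basis for any monomial order.
\end{enumerate}
\end{theorem}

\section{Quantum automorphism groups}\label{sec:qaut}

Algebras are unital and complex, $*$ is the free product, and $\C^H$ is the algebra of functions on a finite set $H$. For matroid terminology see \cite{Ox}. The \emph{row algebras} of a magic matrix $p$ are the linear spans of its rows. We often use that an element $f$ commutes with row $a$ if $p_{ax}fp_{ax'}=0$ for all $x\ne x'$.

\begin{theorem}[{\cite[Section 4]{CJSWW}}]\label{thm:known}
Every matroid $M$ satisfies $\QA B(M)=\QA I(M)$ and $\QA F(M)=\C^{\operatorname{Aut}(M)}$.
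\end{theorem}

Let $E_0$ be the set of loops and $\mathcal A\in\{\mathcal I,\mathcal C\}$. The relations of length one say that $u$ is block diagonal with blocks $E_0$ and $E\setminus E_0$. They imply all other relations of $\mathcal A$ which involve a loop. Thus
\begin{equation}\label{eq:loops}
\QA A(M)\cong\QS{E_0}*\QA A(M\setminus E_0),
\end{equation}
as noted in \cite{CJSWW} for $\mathcal I$.

For $n\le3$ we have $\QS n=\C^{S_n}$. Indeed, if $n=3$, $a\neq b$ and $x,y,x'$ are distinct, then $u_{by}=1-u_{bx}-u_{bx'}$ gives $u_{ax}u_{by}u_{ax'}=0$. For $n\ge4$ we use representation theory.

\begin{theorem}[Banica \cite{Ban}]
For $n\geq4$ the irreducible representations of the compact quantum group $S_n^+$ form a sequence $V_0,V_1,\dots$ of pairwise inequivalent representations, where $V_0$ is trivial, $u\cong V_0\oplus V_1$, and $V_m\otimes V_1\cong V_{m-1}\oplus V_m\oplus V_{m+1}$ for $m\ge1$.
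\end{theorem}

The numbers $h_m:=\dim V_m$ thus satisfy $h_0=1$, $h_1=n-1$ and $h_{m+1}=(n-2)h_m-h_{m-1}$. Matrix coefficients of inequivalent irreducible representations are linearly independent. Hence the span $\QS n^{\le m}$ of the monomials of length at most $m$ satisfies
\begin{equation}\label{eq:dim}
\dim\QS n^{\le m}\ge h_0^2+\dots+h_m^2 .
\end{equation}

The next lemma is a form of Bichon's free wreath product decomposition \cite{Bic04}. Let $E$ be partitioned into blocks, and number the elements of a block $a$ as $(a,1),\dots,(a,|a|)$. A magic matrix $u$ \emph{respects} the partition if $u_{\alpha\xi}u_{\beta\eta}=0$ whenever exactly one of $\{\alpha,\beta\}$ and $\{\xi,\eta\}$ lies in a block.

\begin{lemma}\label{lem:blocks}
The formula $u_{(a,i)(x,j)}=p_{ax}d^a_{ij}$ gives a bijection between magic matrices $u$ respecting the partition and the following data:
\begin{enumerate}[i)]
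\item a magic matrix $p$ indexed by blocks, with $p_{ax}=0$ unless $|a|=|x|$,
\item for each block $a$, a magic matrix $d^a$ of size $|a|$ whose entries commute with row $a$ of $p$.
\end{enumerate}
Moreover, $p_{ax}=\sum_{\xi\in x}u_{\alpha\xi}$ for every $\alpha\in a$.
\end{lemma}

\begin{proof}
Given $u$, fix $\alpha\in a$ and $\eta\in x$, and put $r=\sum_{\xi\in x}u_{\alpha\xi}$ and $c=\sum_{\beta\in a}u_{\beta\eta}$. Then $r(1-c)=0=(1-r)c$. So $p_{ax}:=r=c$ is independent of the choices, and $p$ is magic. Summing the entries of $u$ over $a\times x$ gives $|a|p_{ax}=|x|p_{ax}$. These entries form a magic matrix with unit $p_{ax}$, and the units for different $x$ are orthogonal. Therefore $d^a_{ij}:=\sum_{|x|=|a|}u_{(a,i)(x,j)}$ has the stated properties. Conversely, the relations for $u$ follow from $u_{(a,i)(x,j)}u_{(b,k)(y,l)}=d^a_{ij}p_{ax}p_{by}d^b_{kl}$ and from the row and column sums of $p$ and $d^a$.
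\end{proof}

\section{Primer on non-commutative Gr\"obner bases}\label{sec:primer}

A \emph{monomial order} is a well-order on the words in $X$ which is compatible with multiplication on both sides. A subset $G$ of an ideal $I$ is a \emph{Gr\"obner basis} if the leading monomial of each nonzero element of $I$ has a leading monomial of $G$ as a factor. It is \emph{reduced} if no leading monomial of an element divides that of another. A word is \emph{normal} if it has no leading monomial of $G$ as a factor. Normal words always span $\C\langle X\rangle/I$, and $G$ is a Gr\"obner basis if and only if they are linearly independent there \cite{Berg}. In that case the non-normal words are exactly the leading monomials of elements of $I$.

\begin{definition}
A \emph{quadratic system} for an algebra $B$ consists of a finite ordered set $X$, a surjection $\C\langle X\rangle\to B$, and a monic and reduced Gr\"obner basis of its kernel for the graded lexicographic order, with all leading monomials of length two. Put $X^+:=X\cup\{1\}$, with $1$ smallest. A subalgebra $C\subseteq B$ is \emph{adapted} if there is a set $L\subseteq X$ such that
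\begin{enumerate}
\item[(A1)] every $x\in L$ can be written in $B$ as $\sum_{t\in X^+,\,t<x}t\,c_t$ with $c_t\in C$,
\item[(A2)] the normal words which do not end in $L$ are linearly independent in the right $C$-module $B$.
\end{enumerate}
\end{definition}

By (A1) and induction along the order, the words in (A2) form a $C$-basis of $B$. The subalgebras $\C$ and $B$ are always adapted, with $L=\emptyset$ and $L=X$.

In part iii) below, products of commuting letters become new letters, as in the rewriting systems of Hermiller and Meier \cite{HM}.

\begin{lemma}\label{lem:closure}
\begin{enumerate}[i)]
\item For a finite group $H$, the algebra $\C^H$ has a quadratic system for which $\C^{H/K}$ is adapted for every subgroup $K$.
\item Quadratic systems for $B_1$ and $B_2$ give one for $B_1*B_2$, and adapted subalgebras of either factor remain adapted.
\item Quadratic systems for $B_1$ and $B_2$ give one for $B_1\otimes B_2$, and tensor products of adapted subalgebras are adapted.
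\end{enumerate}
\end{lemma}

\begin{proof}
i) Choose an injective function $z\colon H\to\Q$ and take $z<z^2<\dots<z^{|H|-1}$ as letters. The multiplication table is a Gr\"obner basis. By interpolation on each coset, $1,z,\dots,z^{|K|-1}$ is a basis over $\C^{H/K}$. So we can take $L=\{z^j\mid j\geq|K|\}$.

ii) Take the union of the alphabets $X_1,X_2$ and of the Gr\"obner bases. Then $B_1*B_2$ is a free right $B_i$-module on the normal words which do not end in $X_i$. Hence the same sets $L$ work.

iii) The letters are the pairs $(x_1,x_2)\in X_1^+\times X_2^+$ other than $(1,1)$, ordered lexicographically and mapped to $x_1\otimes x_2$. We read $(1,1)$ as the empty word. Call $x,x'\in X_i^+$ a bad succession if $xx'$ is a leading monomial or if $x\ne1=x'$. In both cases $xx'$ is in $B_i$ a linear combination of products $yy'$ with $y,y'\in X_i^+$ and $(y,y')$ lexicographically smaller than $(x,x')$. Therefore a word $(x_1,x_2)(x_1',x_2')$ with a bad component is a linear combination of smaller words. Take one such relation for each of these words.

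The normal words are obtained by writing two normal words of $B_1$ and $B_2$ above each other and padding the shorter one with ones on the left. They form a basis of $B_1\otimes B_2$. If $C_i$ is adapted through $L_i$, let $L$ consist of the pairs with $x_1\in L_1$ or $x_2\in L_2$. Then (A1) is inherited from that component, and the words in (A2) form the tensor product of the two bases.
\end{proof}

For subalgebras $C_1,\dots,C_r$ of $B$ and algebras $D_1,\dots,D_r$ we write
\[
B[(C_i,D_i)_i]:=(B*D_1*\dots*D_r)\big/\langle cd-dc\mid c\in C_i,\ d\in D_i,\ 1\le i\le r\rangle .
\]

\begin{proposition}\label{prop:amalgam}
Suppose that $B$ and all $D_i$ have quadratic systems and that all $C_i$ are adapted. Then $B[(C_i,D_i)_i]$ has a presentation with a finite, monic and reduced Gr\"obner basis whose leading monomials have length two.
\end{proposition}

\begin{proof}
Let $X$ and $Y_i$ be the alphabets of $B$ and $D_i$, and extend the orders of the $Y_i$ to their disjoint union $Y$. Write a word as $w_0y_1w_1\cdots y_kw_k$ with $y_j\in Y$ and words $w_j$ in $X$. Compare first $y_1\cdots y_k$, then $w_0$, then $w_1$, and so on, each time by the graded lexicographic order. This is a monomial order, the wreath product order \cite{Sims}.

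Let $G$ consist of the given Gr\"obner bases and the relations
\[
xy-\sum_{t<x}t\,y\,c_t\qquad(x\in L_i,\ y\in Y_i),
\]
where the $c_t\in C_i$ come from (A1) and are written as polynomials in $X$. These relations hold in $B[(C_i,D_i)_i]$ and have leading monomial $xy$.

To see that the normal words are independent we use van der Waerden's method. Let $V$ be the vector space with the normal words as basis. No leading monomial starts in $Y$ and ends in $X$. Thus $V$ is a free right $B$-module on the normal words which do not end in $X$. Since $C_i$ is adapted, $V$ is then a free right $C_i$-module on the normal words which do not end in $L_i$. Let $\Omega_i$ be the set of normal words ending neither in $L_i$ nor in $Y_i$. Our $C_i$-basis consists exactly of the products $\omega w$, where $\omega\in\Omega_i$ and $w$ is a normal word of $D_i$, and this factorization is unique. Hence
\[
V\cong\C\Omega_i\otimes D_i\otimes C_i
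\]
as right $C_i$-modules. Let $D_i$ act by right multiplication on the middle factor. This action commutes with $C_i$, so $V$ is a module over $B[(C_i,D_i)_i]$. By induction on its length, each normal word $w$ sends the empty word to $w$. So the normal words are linearly independent.
\end{proof}

\section{Proof of Theorem \ref{thm:quad}}\label{sec:quad}

The third column of $P$ is an isotropic vector of the form $\sum_ax_a^2/P_{a2}$. Bichon \cite[Section 4]{Bic03} used an isotropic vector in a similar way for the quantum group of a bilinear form.

\begin{proof}[Proof of Theorem \ref{thm:quad}]
The column sums of $P$ are $1,0,\dots,0$, so the first row of $S$ is $(1,\dots,1)$. Hence $v_{1j}\equiv v_{j1}\equiv s_j$ and $\bar u\equiv u$ modulo $I_n$, and $Q_n\subseteq I_n$. Since $\bar uS^\top=P\bar v$, the part of degree two of $\qr^{ik}_{jl}$ is
\begin{equation}\label{eq:top}
\sum_{i',k'\ge2}\Bigl(\sum_a\lambda^{ik}_aP_{ai'}P_{ak'}\Bigr)v_{i'j}v_{k'l}.
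\end{equation}
For $i=i'=2$ the coefficient is $\delta_{kk'}$. For $(i,k)=(3,4)$ it vanishes if $i'=2$ or $k'=2$, it is $1-1=0$ for $(i',k')=(3,3)$, and it is $1$ for $(i',k')=(3,4)$. So $\qr^{ik}_{jl}$ has the leading term $v_{ij}v_{kl}$, and its transpose has the leading term $v_{ji}v_{lk}$. Thus $Q_n$ is monic and reduced, with $2n-1+2n(n-1)^2-n^2$ elements as claimed.

A word $v_{i_1j_1}\cdots v_{i_mj_m}$ is normal if and only if both $i_1\cdots i_m$ and $j_1\cdots j_m$ avoid the letter $1$ and the factors in $R$. Such an index word is a word in $3,\dots,n$ without the factor $34$, possibly followed by one letter $2$. The number $g_m$ of words of length $m$ in $3,\dots,n$ without the factor $34$ satisfies $g_{-1}=0$, $g_0=1$ and $g_{m+1}=(n-2)g_m-g_{m-1}$. Hence $g_m+g_{m-1}=h_m$, and there are $h_m^2$ normal words of length $m$. Those of length at most $m$ span $\QS n^{\le m}$, so they are linearly independent by \eqref{eq:dim}. Thus $Q_n$ is a Gr\"obner basis and \eqref{eq:dim} is an equality.

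It follows that there are $h_m^2$ normal words of length $m$ for all linear coordinates and graded orders. A non-normal word whose proper factors are normal must be a leading monomial of every Gr\"obner basis. There are $n^2-h_1^2$ such words of length one and $h_1^4-h_2^2$ of length two, and these numbers add up to $\#Q_n$.
\end{proof}

\begin{proposition}\label{prop:rows}
For every $n$, the algebra $\QS n$ has a quadratic system for which all row algebras of $u$ are adapted.
\end{proposition}

\begin{proof}
For $n\le3$ apply Lemma~\ref{lem:closure} i) to $S_n$ and its point stabilizers. For $n\ge4$ take the letters $v_{ij}$ with $i,j\geq2$ and the quadratic elements of $Q_n$. Fix a row $a$, and let $L$ consist of the letters with an index $2$. From $Pv=uS^\top$ and $vP^\top=Su$ we get
\[
\sum_iP_{ai}v_{ij}u_{ax}=S_{jx}u_{ax}\qquad\text{and}\qquad\sum_jP_{xj}v_{ij}u_{ax}=S_{ia}u_{ax}.
\]
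The second column of $P$ has no zero entry, so we can solve for $v_{2j}u_{ax}$ and $v_{i2}u_{ax}$. Summing over $x$ gives (A1).

A normal word $t$ which does not end in $L$ has no index $2$ at all. For (A2) we must show that for each $x$ the elements $tu_{ax}$ are linearly independent. Suppose that $\sum_t\mu_t\,tu_{ax}=0$, and let $t_0$ be a longest word with $\mu_{t_0}\neq0$. Up to a constant, $u_{ax}=\sum_{i,j\ge2}P_{ai}P_{xj}v_{ij}$. The words $tv_{22}$ are normal. Every other word $tv_{ij}$ has no row index $2$ or no column index $2$. By \eqref{eq:top}, reduction passes each of these two properties on to the resulting words of the same length. Hence $t_0v_{22}$ has the coefficient $\mu_{t_0}P_{a2}P_{x2}\ne0$ in the normal form of the sum, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We bring $\QA I(M)$ and $\QA C(M)$ into the form of Proposition~\ref{prop:amalgam}. Until the final proof, $M$ has no loops. Greek letters $\alpha,\beta,\xi,\eta,\dots$ denote elements of $M$. Its parallel classes $a,b,x,y,\dots$ are called \emph{points}, and $|a|$ is the \emph{weight} of $a$. The points form the simplification $N$ of $M$, and we identify the flats of $M$ and $N$. A \emph{line} is a flat of $N$ of rank two. It is \emph{long} if it has at least three points. The line through $a\ne b$ is $\overline{ab}$.

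\begin{lemma}\label{lem:flat}
Let $u$ be a magic matrix preserving the independent sets of a loopless matroid, and let $F$ be a flat. Then $e_{\beta F}:=\sum_{\eta\in F}u_{\beta\eta}$ commutes with $u_{\alpha\xi}$ for all $\alpha,\beta$ and all $\xi\in F$.
\end{lemma}

\begin{proof}
Let $\eta\in F$ and $\eta'\notin F$. If $(\eta,\xi)$ is independent, then so is $(\eta,\xi,\eta')$, whereas $(\beta,\alpha,\beta)$ is not. Otherwise $(\eta,\xi)$ is dependent and $(\xi,\eta')$ is independent, so $u_{\beta\eta}u_{\alpha\xi}$ or $u_{\alpha\xi}u_{\beta\eta'}$ vanishes. In both cases $u_{\beta\eta}u_{\alpha\xi}u_{\beta\eta'}=0$, and likewise for the reversed product. Therefore $e_{\beta F}u_{\alpha\xi}=e_{\beta F}u_{\alpha\xi}e_{\beta F}=u_{\alpha\xi}e_{\beta F}$.
\end{proof}

\subsection{The action on lines}

In this and the next two subsections, $B$ is the quotient of $\QA I(N)$, with generators $p_{ax}$, by the relations $p_{ax}=0$ for $|a|\ne|x|$. We write $e_{bF}=\sum_{y\in F}p_{by}$. The commutation in the next lemma is analogous to a result of Schmidt \cite{Sch} on graphs without quadrangles.

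\begin{lemma}\label{lem:lines}
For lines $\ell,m$ the element $p_{\ell m}:=e_{am}e_{bm}$ does not depend on the distinct points $a,b\in\ell$. The matrix $(p_{\ell m})$ is magic, and $p_{\ell m}=0$ unless $\ell$ and $m$ have equally many points. Moreover,
\begin{equation}\label{eq:inc}
p_{\ell m}p_{cz}=p_{cz}p_{\ell m}=0\quad\text{if exactly one of $c\in\ell$ and $z\in m$ holds},
\end{equation}
and $p_{\ell m}$ commutes with row $c$ for every $c\in\ell$.
\end{lemma}

\begin{proof}
Put $r=\sum_{x,y\in m}p_{ax}p_{by}$ for fixed distinct $a,b\in\ell$, and $r'=\sum_{a,b\in\ell}p_{ax}p_{by}$ for fixed distinct $x,y\in m$. By the relations of length three, both elements satisfy \eqref{eq:inc}. This gives $r=rr'=r'$. So $p_{\ell m}$ is a well-defined idempotent, and the row and column sums are $1$. For $m\ne m'$ choose $z\in m\setminus m'$. Then $p_{\ell m}p_{\ell m'}=\sum_cp_{\ell m}p_{cz}p_{\ell m'}=0$ by \eqref{eq:inc}, and columns are treated symmetrically. Summing $p_{\ell m}p_{cz}$ over $c\in\ell$ and $z\in m$ in two ways gives $|\ell|p_{\ell m}=|m|p_{\ell m}$. The last claim follows from Lemma~\ref{lem:flat} and \eqref{eq:inc}.
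\end{proof}

The following rigidity statement is the key step.

\begin{proposition}\label{prop:central}
If $\ell$ is long, then every $p_{\ell m}$ is central in $B$.
\end{proposition}

\begin{proof}
Fix $a\notin\ell$ and long lines $m\ne m'$. By Lemma~\ref{lem:lines} it suffices to show that all
\[
Z_x:=p_{\ell m}\,p_{ax}\,p_{\ell m'}
\]
vanish. We have $\sum_xZ_x=0$, and $Z_x=0$ for $x\in m\cup m'$. For $y\in m\setminus m'$ and $y'\in m'$ define a linear map on $B$ by
\[
\Phi_{yy'}(Z):=\sum_{b\in\ell}p_{by}Zp_{by'}.
\]
The summand $p_{by}Z_xp_{by'}=p_{\ell m}p_{by}p_{ax}p_{by'}p_{\ell m'}$ vanishes unless $x\in\overline{yy'}$, because $(b,a,b)$ is dependent. For $x\notin m\cup m'$ and fixed $y$, at most one $y'\in m'$ satisfies $x\in\overline{yy'}$. Also $\sum_{y'\in m'}\Phi_{yy'}(Z_x)=Z_x$ by \eqref{eq:inc}. Hence
\[
\Phi_{yy'}(Z_x)=\begin{cases}Z_x&\text{if }x\in\overline{yy'},\\0&\text{otherwise},\end{cases}
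\]
and if $Z_x\ne0$, then for each $y$ the first case occurs for some $y'$.

Suppose that $Z_x\ne0$. Since $m$ is long, there are distinct $y_1,y_2\in m\setminus m'$. Choose $y_i'\in m'$ with $x\in\overline{y_iy_i'}$. These two lines are distinct because $x\notin m$, so they meet only in $x$. Applying $\Phi_{y_1y_1'}\Phi_{y_2y_2'}$ to $\sum_{x'}Z_{x'}=0$ gives $Z_x=0$, a contradiction.
\end{proof}

\subsection{The action on points}

A point $a$ of a long line $\ell$ is \emph{free on} $\ell$ if the closure of every circuit of $N$ through $a$ contains $\ell$. Let $\ell^\circ$ be the set of these points. A free point lies on no other long line. Every permutation of $\ell^\circ$, extended by the identity, is an automorphism of $N$. Indeed, if $a,a'\in\ell^\circ$ and a circuit contains $a$ but not $a'$, then replacing $a$ by $a'$ gives a dependent set.

\begin{lemma}\label{lem:points}
\begin{enumerate}[i)]
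\item Rows $a$ and $b$ of $p$ commute unless $a$ and $b$ are free on the same line.
\item For long lines $\ell,m$ we have $p_{\ell m}p_{ax}=0$ if exactly one of $a\in\ell^\circ$ and $x\in m^\circ$ holds.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $\ell=\{a,b\}$ be a line with two points. Let $x,y,x'$ be distinct and $m=\overline{xy}$. Then $p_{ax}p_{by}p_{ax'}=p_{ax}p_{by}p_{\ell m}p_{ax'}=0$, since $m$ is long or $x'\notin m$. So rows $a$ and $b$ commute.

If $a$ lies on two long lines $\ell\ne\ell'$, then Lemma~\ref{lem:lines} gives $p_{ax}=\sum p_{\ell m}p_{\ell'm'}$, summed over distinct lines $m,m'$ through $x$. So row $a$ is central. Together, these two facts show that rows indexed by the points of a long line commute with rows indexed by points outside it.

Now let $\ell$ be long and $a\in\ell\setminus\ell^\circ$. Choose a circuit $\{a,c_1,\dots,c_k\}$ whose closure meets $\ell$ only in $a$. The products
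\[
w=p_{\ell m}\,p_{c_1z_1}\cdots p_{c_kz_k},
\]
for all $m,z_1,\dots,z_k$, have sum $1$ and commute with all rows indexed by $\ell$. Suppose that $w\ne0$. Then $(z_1,\dots,z_k)$ is independent and avoids $m$. Let $F$ be its closure. For $b\in\ell\setminus\{a\}$ some $wp_{by}$ is nonzero, which forces $y\in m\setminus F$. So $m\cap F$ has at most one point. On the other hand, $wp_{ax}\ne0$ forces $x\in m\cap F$. Hence $wp_{ax}=w$ for one point $x$ and $wp_{ax}=0$ for all others. Each $p_{ax}$ is therefore a sum of products $w$, which completes the proof of i).

For this point $x$, the circuit in $\{x,z_1,\dots,z_k\}$ shows that $x\notin m^\circ$. With \eqref{eq:inc} this proves ii) if $x\in m^\circ$, and the other case follows by transposition.
\end{proof}

Number each $\ell^\circ$ by non-decreasing weight. Let $H$ be the group of automorphisms of $N$ which preserve the weights and these numberings. Let $B_\ell$ be the quotient of $\QS{\ell^\circ}$ by the generators whose two indices have different weights. It is a free product of quantum symmetric groups, one for each weight. Put $B':=\bigotimes_\ell B_\ell$, over all long lines. Let $q$ be the block diagonal magic matrix over $B'$ which consists of the generators of $B_\ell$ on each $\ell^\circ$ and of the identity matrix on the non-free points.

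\begin{proposition}\label{prop:B}
There is an isomorphism $B\cong\C^H\otimes B'$ which sends $p_{ax}$ to the function $\sigma\mapsto q_{a,\sigma^{-1}x}$ from $H$ to $B'$.
\end{proposition}

\begin{proof}
Suppose that $q_{a_1x_1}\cdots q_{a_kx_k}\ne0$ and that one of the two tuples is independent. Then each $B_\ell$ contributes at most two factors, and two such factors differ in both indices. Hence
\begin{equation}\label{eq:tau}
(x_1,\dots,x_k)\text{ arises from }(a_1,\dots,a_k)\text{ by permutations of the sets }\ell^\circ.
\end{equation}
So $q$ preserves independent sets, and each $\sigma\in H$ gives a homomorphism $\psi_\sigma\colon B\to B'$ with $p_{a,\sigma x}\mapsto q_{ax}$.

The idempotents $p_{\ell m}$ for long $\ell$ and $p_{ax}$ for non-free $a$ are central. Let $f$ be a minimal idempotent of the finite-dimensional algebra $Z$ which they generate. In $fB$ the $p_{\ell m}$ describe a permutation $\sigma$ of the long lines. By Lemma~\ref{lem:points} ii), the matrix $fp$ consists of blocks $\ell^\circ\times(\sigma\ell)^\circ$ and of a permutation matrix on the non-free points. Summing entries shows that $\ell^\circ$ and $(\sigma\ell)^\circ$ have equally many points of each weight. The numberings therefore extend the permutation of the non-free points to a weight-preserving permutation $\sigma=\sigma_f$ of all points. By Lemma~\ref{lem:points} i) we obtain a surjective homomorphism
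\[
\varphi_f\colon B'\to fB,\qquad q_{ax}\mapsto fp_{a,\sigma x}.
\]

Let $(a_1,\dots,a_k)$ be independent. Some product $fp_{a_1,\sigma x_1}\cdots p_{a_k,\sigma x_k}$ is nonzero, since these products sum to $f$. Then $(\sigma x_1,\dots,\sigma x_k)$ is independent and \eqref{eq:tau} holds, so $(\sigma a_1,\dots,\sigma a_k)$ is independent. Thus $\sigma_f\in H$, and by \eqref{eq:inc} it induces the given permutation of the long lines. It determines $f$, because it records the values of the generators of $Z$ on $f$.

Conversely, for $\sigma\in H$ the map $\psi_\sigma$ sends the generators of $Z$ to the values $0$ and $1$ prescribed by $\sigma$. So it factors through one summand $fB$, and $\sigma_f=\sigma$. Finally, $\psi_\sigma\varphi_f$ is the identity, so $\varphi_f$ is an isomorphism. The claim follows from $B=\bigoplus_ffB$.
\end{proof}

\begin{corollary}
If $M$ is simple, then $\QA B(M)\cong\C^H\otimes\bigotimes_\ell\QS{\ell^\circ}$ as algebras. It is non-commutative if and only if some line has at least four free points. In particular, it is commutative for every finite projective plane.
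\end{corollary}

\subsection{Parallel classes}

For a point $a$ let $C_a\subseteq B$ be generated by all $p_{ax}e_{bF}$, where $b$ and $x$ are points and $F$ is a flat containing $x$.

\begin{proposition}\label{prop:I}
We have $\QA I(M)\cong B[(C_a,\QS{|a|})_a]$ via $u_{(a,i)(x,j)}\mapsto p_{ax}d^a_{ij}$, where $d^a$ is the matrix of generators of $\QS{|a|}$.
\end{proposition}

\begin{proof}
Let $u$ preserve the independent sets of $M$. Then it respects the partition into points, and Lemma~\ref{lem:blocks} yields $p$ and $d^a$. The matrix $p$ satisfies the relations of $B$. For $x\in F$, Lemma~\ref{lem:flat} shows that $e_{bF}$ commutes with $p_{ax}d^a_{ij}$ and with $p_{ax}$. Hence $d^a_{ij}$ commutes with $p_{ax}e_{bF}$.

Conversely, define $u$ over $B[(C_a,\QS{|a|})_a]$ by the stated formula. It is magic by Lemma~\ref{lem:blocks}. Let $w$ be a monomial in $u$ whose row and column indices lie in independent tuples of points $(a_1,\dots,a_k)$ and $(x_1,\dots,x_k)$, with closures $F_0$ and $F$. We claim that
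\begin{equation}\label{eq:claim}
wp_{by}=0\quad\text{if exactly one of $b\in F_0$ and $y\in F$ holds.}
\end{equation}
Equivalently, $we_{bF}=w$ for $b\in F_0$ and $we_{bF}=0$ otherwise. This is clear for $k=0$. Write $w=w'p_{a_kx_k}d$ with an entry $d$ of $d^{a_k}$, and let $F'$ be the closure of $x_1,\dots,x_{k-1}$. By induction $w'=w'e_{a_1F'}\cdots e_{a_{k-1}F'}$, so
\[
we_{bF}=\sum_{y_1,\dots,y_{k-1}\in F'}w'\,\bigl(p_{a_1y_1}\cdots p_{a_{k-1}y_{k-1}}p_{a_kx_k}\bigr)\,e_{bF}\,d .
\]
The product in parentheses vanishes unless $(y_1,\dots,y_{k-1},x_k)$ is a basis of $F$. By the relations of $B$, multiplication by $e_{bF}$ then fixes this product if $b\in F_0$ and annihilates it otherwise. This proves \eqref{eq:claim}.

If exactly one index tuple of a monomial is independent, apply \eqref{eq:claim} to its longest prefix in which both tuples are independent. The monomial vanishes, so $u$ preserves $\mathcal I$. The two constructions are mutually inverse by Lemma~\ref{lem:blocks}.
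\end{proof}

Let $K_a\le H$ be the subgroup which stabilizes every flat containing $a$. For a long line $\ell$ put
\[
C_{a,\ell}:=\begin{cases}B_\ell&\text{if }a\notin\ell,\\ \text{the algebra of row $a$ of $q$}&\text{if }a\in\ell^\circ,\\ \C&\text{if }a\in\ell\setminus\ell^\circ.\end{cases}
\]

\begin{lemma}\label{lem:Ca}
Under Proposition~\ref{prop:B} we have $C_a=\C^{H/K_a}\otimes\bigotimes_\ell C_{a,\ell}$.
\end{lemma}

\begin{proof}
The generator $p_{ax}e_{bF}$ has at $\sigma\in H$ the value
\[
q_{ax'}\sum_{y\in F'}q_{by},\qquad\text{where }x'=\sigma^{-1}x\in F'=\sigma^{-1}F.
\]
This is zero unless $x'=a$, or $a$ and $x'$ are free on the same line. In the second case $K_a$ fixes the free points of that line, so it commutes with the automorphism exchanging $a$ and $x'$. In both cases $K_a$ thus fixes $x'$ and $F'$, and the function is constant on the cosets $\sigma K_a$. The sum is a scalar if $b$ is not free, and it lies in $B_\ell$ if $b\in\ell^\circ$. If moreover $a\in\ell$, then $F'\cap\ell$ is $\ell$ or $\{x'\}$, and the value is $q_{ax'}$ or $0$. This proves the inclusion $\subseteq$.

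For the converse, taking for $F$ the set of all points shows that $C_a$ contains row $a$ of $p$. It also contains $p_{\ell m}=\sum_{x\in m}p_{ax}e_{bm}$ for every line $\ell=\overline{ab}$. If $\ell=\{a,b\}$, then $p_{ax}p_{by}$ equals $p_{ax}e_{bm}$ when $m=\{x,y\}$ is a line, and vanishes otherwise. So $C_a$ contains row $b$ of $p$ in this case.

Whenever $C_a$ contains row $b$ of $p$, it contains the indicator functions of the sets $\{\sigma\mid\sigma b=y\}$ and row $b$ of $q$. For non-free $b$ this is clear. For $b\in\ell^\circ$ it holds because $\sum_{z\in m^\circ}p_{bz}$ is the indicator function of $\{\sigma\mid\sigma\ell=m\}$, and $\sigma\ell$ determines $\sigma$ on $\ell^\circ$.

If $a\notin\ell$ and $b\in\ell^\circ$, then $\{a,b\}$ is a line. Hence $C_a$ contains every $C_{a,\ell}$. The indicator functions found above determine the images under $\sigma$ of $a$ and of all lines through $a$. Every flat properly containing $\{a\}$ is a union of such lines, so they determine $\sigma K_a$. Thus $\C^{H/K_a}\subseteq C_a$.
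\end{proof}

\subsection{Circuits}

Let $u$ be a magic matrix preserving the circuits of $M$. By the relations of length two it respects the partition into points, and we again write $p$ for the matrix from Lemma~\ref{lem:blocks}. Inserting row or column sums gives the following rule.
\begin{equation}\label{eq:extend}
\parbox{0.82\textwidth}{A monomial in $u$ vanishes if exactly one of its two index tuples can be extended to a circuit tuple.}
\end{equation}
Two distinct elements lie in a common circuit if and only if they lie in the same connected component. So $u$ also respects the partition into components.

\begin{lemma}\label{lem:circ}
If $a$ and $\beta$ lie in the same component, then $p_{ax}$ commutes with $u_{\beta\eta}$ for all $x$ and $\eta$.
\end{lemma}

\begin{proof}
For $\beta\in a$ this follows from Lemma~\ref{lem:blocks}. Otherwise choose $\alpha\in a$ and a circuit $(\alpha,\beta,\gamma_1,\dots,\gamma_k)$, where $k\ge1$. For $\xi\in x$ and $w=u_{\gamma_1\zeta_1}\cdots u_{\gamma_k\zeta_k}$ we claim that
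\begin{equation}\label{eq:circ}
u_{\alpha\xi}u_{\beta\eta}w=u_{\alpha\xi}u_{\beta\eta}p_{ax}w .
\end{equation}
If $(\xi,\eta,\zeta_1,\dots,\zeta_k)$ is not a circuit, then it does not become one when $\xi$ is replaced by a parallel element, and both sides vanish. If it is a circuit, consider the difference $\sum_{\xi'\notin x}u_{\alpha\xi}u_{\beta\eta}u_{\alpha\xi'}w$ of the two sides. A summand vanishes unless $(\xi',\eta,\zeta_1,\dots,\zeta_k)$ is a circuit too.

In that case every further circuit in the union of these two contains both $\xi$ and $\xi'$. Eliminating $\eta$ gives such a circuit without $\eta$. It contains some $\zeta_i$, since $\xi$ and $\xi'$ are not parallel. Strong elimination of $\zeta_i$ between this circuit and the first one gives a circuit through $\eta$ without $\zeta_i$. It contains $\xi,\eta,\xi'$, so $u_{\alpha\xi}u_{\beta\eta}u_{\alpha\xi'}=0$ by \eqref{eq:extend}. This proves \eqref{eq:circ}.

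Summing over $\xi\in x$ and all $\zeta_i$ gives $p_{ax}u_{\beta\eta}=p_{ax}u_{\beta\eta}p_{ax}$. The relations are invariant under reversal of words, so also $u_{\beta\eta}p_{ax}=p_{ax}u_{\beta\eta}p_{ax}$.
\end{proof}

For a component $J$ let $\Gamma_J$ be the group of weight-preserving automorphisms of its simplification. With $a_1,\dots,a_k$ the points of $J$, put
\[
D_J:=\C^{\Gamma_J}\otimes(\QS{|a_1|}*\dots*\QS{|a_k|}).
\]
Let $B''$ be the universal algebra of a magic matrix $(r_{JJ'})$, indexed by the components, with $r_{JJ'}=0$ unless $J\cong J'$. It is a free product of quantum symmetric groups. Let $C_J$ be the algebra of row $J$.

\begin{proposition}\label{prop:C}
We have $\QA C(M)\cong B''[(C_J,D_J)_J]$.
\end{proposition}

\begin{proof}
Let $r$ be the matrix which Lemma~\ref{lem:blocks} attaches to $u$ and the partition into components. Suppose that $r_{JJ'}\neq0$. By Lemma~\ref{lem:circ}, the $p_{ax}$ with $a\subseteq J$ and $x\subseteq J'$ commute. Each minimal idempotent of the algebra which they generate turns them into the matrix of a weight-preserving bijection between the points of $J$ and $J'$. This bijection is an isomorphism, since $p$ preserves the circuits of $N$. Hence $J\cong J'$.

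If $M=J$ is connected, this argument and Lemma~\ref{lem:circ} show that $p$ is central and is the image of the permutation matrix of $\Gamma_J$ over $\C^{\Gamma_J}$. Conversely, over $D_J$ the matrix $(p_{ax}d^a_{ij})$ preserves circuits of size two by Lemma~\ref{lem:blocks}. It preserves larger circuits because these depend only on the points of their elements. Thus $\QA C(J)\cong D_J$.

In general, number isomorphic components so that the numberings define isomorphisms, and write $u_{(J,i)(J',j)}=r_{JJ'}d^J_{ij}$. Consider any such matrix with $r_{JJ'}=0$ for $J\not\cong J'$. If one index tuple of a nonzero monomial lies in a component, then so does the other, and the monomial equals $r_{JJ'}d^J_{i_1j_1}\cdots d^J_{i_kj_k}$. Every circuit lies in a component, and $\sum_{J'}r_{JJ'}=1$. So $u$ preserves the circuits of $M$ if and only if each $d^J$ preserves those of $J$. The claim follows from Lemma~\ref{lem:blocks}.
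\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem~\ref{thm:known} and Lemma~\ref{lem:closure} i), only $\mathcal I$ and $\mathcal C$ remain. The algebras $B$, $B''$, $D_J$ and $\QS{|a|}$ are built by free and tensor products from quantum symmetric groups and function algebras of finite groups. By Proposition~\ref{prop:rows} and Lemma~\ref{lem:closure} they have quadratic systems. For these systems all $C_J$ are adapted, and so are all $C_a$ by Lemma~\ref{lem:Ca}. Hence Proposition~\ref{prop:amalgam} applies to the algebras in Propositions~\ref{prop:I} and~\ref{prop:C}. By \eqref{eq:loops}, loops only add the pair $(\C,\QS{E_0})$.

The points, lines, components and groups involved are found by finite search. All relations and isomorphisms are given by explicit formulas or by interpolation over $\Q$. So the construction is effective.
\end{proof}

\section{Obstructions in the standard generators}\label{sec:standard}

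\begin{proof}[Proof of Theorem \ref{thm:standard} i)]
By Section~\ref{sec:quad} there are $h_m^2$ normal words of length $m$. Let $s=u_{ab}$ be a normal letter. Modulo $\C s$, the products $su_{cd}$ vanish for $c=a$ or $d=b$, and the others form a square array of size $n-1$ with zero row and column sums. They span a space of dimension at most $\kappa:=(n-2)^2$. So the number $o_s$ of normal words $st$ of length two is at most $\kappa$. The same holds for the number $i_s$ of normal words $ts$.

We have $\sum_si_s=\sum_so_s=h_2^2$ and $(\kappa-i_s)(\kappa-o_s)\geq0$. The number of non-normal words of length three whose proper factors are normal is therefore
\[
\sum_si_so_s-h_3^2\ \ge\ 2\kappa h_2^2-\kappa^2h_1^2-h_3^2\ =\ 2n^3-12n^2+20n-9\ >\ 0 .
\]
Each of them is a leading monomial of every Gr\"obner basis. Adding the $\#Q_n$ such words of length at most two gives the bound.
\end{proof}

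The second part is modelled on Otto's use of transitive orientations for rewriting in free partially commutative monoids \cite{Otto}.

\begin{proof}[Proof of Theorem \ref{thm:standard} ii)]
Take a triangle in rank three whose vertices $a_1,a_2,a_3$ have weight ten. On the side $\ell_i$ opposite to $a_i$ place ten further points of weight one, so that the sides are the only long lines. The new points on $\ell_i$ form the set $\ell_i^\circ$. This defines a matroid $M$ with $60$ elements.

Consider a graph whose vertices, called letters, form six classes $S_i,T_i$ ($1\le i\le3$) of size five. The letters of $S_i$ are adjacent to those of $T_i$ and of $S_j$ for $j\ne i$, and there are no other edges. Let $\Lambda$ be the monoid generated by the letters, subject to $s^2=s$ for all $s$ and $st=ts$ for adjacent $s,t$. Split $\ell_i^\circ$ into pairs indexed by $S_i$, and $a_i$ into pairs indexed by $T_i$. By Proposition~\ref{prop:I} and Lemma~\ref{lem:Ca}, evaluation at $1\in H$ leads to a homomorphism $\pi\colon\QA B(M)\to\C[\Lambda]$ which sends $u$ to the block diagonal matrix with blocks
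\[
\begin{pmatrix}s&1-s\\1-s&s\end{pmatrix}.
\]

Fix a monomial order. Let $\hat s$ be the smallest of the four variables in the block of $s$, and extend this notation to words. Replacing one letter $s$ by $1-s$ is an automorphism of $\C[\Lambda]$, so we may assume that $\pi(\hat s)=s$. For adjacent letters, $\hat s$ and $\hat t$ commute in $\QA B(M)$, again by Propositions~\ref{prop:B} and~\ref{prop:I} and Lemma~\ref{lem:Ca}. Orient the edge as $s\to t$ if $\hat s\hat t<\hat t\hat s$.

\emph{There are a letter $s$ and four distinct, pairwise non-adjacent letters $b,b',c,c'$ with $b,b'\to s\to c,c'$.} Suppose not. For $s\in S_i$ and $j\ne i$, the ten neighbours in $T_i\cup S_j$ are pairwise non-adjacent. So all but at most one of these edges leave $s$, or all but at most one enter $s$. The majority in $T_i$ decides between the two types, so the type of $s$ does not depend on $j$. Each $S_i$ contains three letters of equal type, and two of these three triples have the same type. Each of the nine edges between them is an exception at one of its ends. But their six letters allow only six exceptions, a contradiction.

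Let $\beta$ and $\gamma$ denote alternating words in $b,b'$ and in $c,c'$. \emph{The word $\hat w$ is normal if $w=s\gamma$, if $w=\beta s$, or if $w$ is a word in $b,b',c,c'$ without equal neighbours.} Otherwise $\hat w$ is, modulo $I_{\mathcal B}(M)$, a linear combination of smaller words. A word does not increase when variables are deleted or replaced by smaller ones. Applying $\pi$ thus shows that $w=w'$ in $\Lambda$ for a word $w'$ with $\hat w'<\hat w$. The relations of $\Lambda$ preserve the set of letters in a word. They also preserve the word obtained by keeping only $b,b',c,c'$ and merging equal neighbours. Hence $w'$ has a subsequence which differs from $w$ at most in the position of $s$. Moving $s$ to the left past $c,c'$ or to the right past $b,b'$ decreases the corresponding monomial. So $\hat w'\geq\hat w$, a contradiction.

Finally, let $\beta$ and $\gamma$ have length $k$. The nonzero polynomial $\hat s\hat\gamma\hat\beta-\hat\gamma\hat\beta\hat s$ lies in $I_{\mathcal B}(M)$, and all factors of length at most $k$ of its two monomials are normal. Every Gr\"obner basis therefore has a leading monomial of length greater than $k$. Since $k$ is arbitrary, it is infinite.
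\end{proof}

\section{Outlook and future work}

The alphabet in Theorem~\ref{thm:main} grows with the finite groups involved and with the number of tensor factors, and we have not tried to keep it small. It would be useful to know the complexity of the word problem when the matroid is part of the input, and to characterize the matroids which have a finite Gr\"obner basis in the standard generators.

For $\QS n$ in the standard generators, the basis of \cite{SW} exceeds the bound of Theorem~\ref{thm:standard} by $2(n-2)^2$ elements. We do not know the exact minimum. The basis $Q_n$ may also be a convenient starting point for an Anick resolution of $\QS n$, as carried out in \cite{Mang} for the free unitary quantum group.

\end{document}
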